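\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\dm}{\,dm}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}

\title[The sharp Heisenberg limit]{The sharp Heisenberg limit at every mean photon number via sine channels and Jacobi chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
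\keywords{Heisenberg limit, number--phase uncertainty principle, sharp constant, Airy function, Toeplitz form, Jacobi operator, outer function}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that every estimate of a uniformly random phase made with mean photon number $\bar n$ has root mean square error greater than $k_C/(\bar n+1)$, where $k_C\approx1.37608$ is determined by the first zero of the Airy function. This was conjectured by Hall, Berry, Zwierz and Wiseman in 2012, and $k_C$ is optimal. The proof splits the error into two trigonometric channels and maps one of them isometrically to the half-line. We then convert the error into a Jacobi chain and show that its least value under the constraint $\bar n\le E$ is
$$\frac{k_C}{E+a_*+O(E^{-1})},\qquad a_*=1-\frac1\pi\int_0^{\pi/2}\frac{\log(x/\sin x)}{\sin^2x}\,dx\approx0.88002.$$
These results cover adaptive protocols. We also obtain bounds with the sharp constant for the Holevo variance, for angular momentum, and for nonuniform priors.
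\end{abstract}
\maketitle

\section{Introduction}
Identify $\T=\R/2\pi\Z$ with $(-\pi,\pi]$ and let $dm=d\theta/2\pi$. A \emph{protocol} for estimating a phase $\phi\in\T$ starts from a unit vector $\psi_0$ of a separable Hilbert space and prepares
\begin{equation}\label{eq:protocol}
\psi_j(\phi)=V_je^{i\phi N_j}\psi_{j-1}(\phi),\qquad 1\le j\le L.
\end{equation}
The $N_j$ are self-adjoint with spectrum in $\{0,1,2,\dots\}$, and the $V_j$ are isometries independent of $\phi$. The estimate $\hat\Phi$ is the outcome of a positive operator valued measure on $\T$ in the state $\psi_L(\phi)$. Mixed probes, intermediate measurements and feedback are included by purification. The expected number of photons that pass through the phase shift is
\[
n(\phi):=\sum_{j=1}^L\big|N_j^{1/2}\psi_{j-1}(\phi)\big|^2 .
\]
Let the true phase $\Phi$ have prior law $p\dm$, and let $\Theta=\Phi-\hat\Phi\in(-\pi,\pi]$ be the error modulo $2\pi$. The mean photon number, the root mean square error and the Holevo deviation are
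\begin{equation}\label{eq:defs}
\bar n:=\int_\T n(\phi)p(\phi)\dm,\qquad \delta:=(\E\,\Theta^2)^{1/2},\qquad \delta_H:=\big(|\E\,e^{i\Theta}|^{-2}-1\big)^{1/2}.
\end{equation}
We always assume $\bar n<\infty$. The prior is uniform, $p=1$, unless stated otherwise. For $L=1$, $\bar n$ is the mean of the generator in the probe state.

The Heisenberg limit is the assertion that $\delta$ cannot decay faster than $1/\bar n$. Let $-\alpha\approx-2.33811$ and $-\alpha'\approx-1.01879$ be the first zeros of $\Ai$ and $\Ai'$, and put
\[
k_C:=2(\alpha/3)^{3/2}\approx1.37608,\qquad k_C':=4(\alpha'/3)^{3/2}\approx0.7916 .
\]
Optimal single-mode states were studied by Summy and Pegg \cite{SP} and by Bandilla, Paul and Ritze \cite{BPR}, whose analysis gives the asymptotic constant $k_C$. Hall, Berry, Zwierz and Wiseman \cite{HBZW} proved $\delta>k_A/(\bar n+1)$ for every $\bar n$, with $k_A=\sqrt{2\pi/e^3}\approx0.5593$, and conjectured that
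\begin{equation}\label{eq:conj}
\delta>\frac{k_C}{\bar n+1}\qquad\mbox{for every }\bar n .
\end{equation}
In \cite{BHZW} they proved the conjecture in the limit $\bar n\to\infty$, and gave numerical evidence at finite $\bar n$ for both $\delta$ and $\delta_H$. Using R\'enyi entropies, Hall \cite{Hall} later obtained
\begin{equation}\label{eq:hall}
\delta\ge\frac{f_{\max}}{\bar n+\frac12},\qquad f_{\max}\approx0.5823,
\end{equation}
and recorded \eqref{eq:conj} as a conjecture. We know of no better bound of this form that is valid for all $\bar n$.

Here we prove \eqref{eq:conj} and find the next term in the optimal error. The mean square error is a Toeplitz form with symbol $\theta^2$, which couples all photon numbers. We split it into a cosine channel and a sine channel. Their energies differ by a positive Hankel form, and the sine channel extends isometrically to the half-line without increasing its first moment. This reduces \eqref{eq:conj} to the Airy operator.

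The Hankel form does affect the next term. To compute its effect we pass to new coefficients, in which the whole Toeplitz form is a nearest-neighbor chain. Let $\delta_*(E)$ be the infimum of $\delta$ over all protocols with $\bar n\le E$.

\begin{theorem}\label{thm:main}
Every protocol satisfies
\begin{equation}\label{eq:main}
\delta>\frac{k_C}{\bar n+1}\qquad\mbox{and}\qquad\delta_H>\frac{k_C}{\bar n+1},
\end{equation}
and $k_C$ is optimal in both inequalities. Moreover, as $E\to\infty$,
\begin{equation}\label{eq:second}
\frac{k_C}{\delta_*(E)}=E+a_*+O(E^{-1}),\qquad a_*:=1-\frac1\pi\int_0^{\pi/2}\frac{\log(x/\sin x)}{\sin^2x}\,dx\approx0.88002 .
\end{equation}
\end{theorem}

Since $k_C/2>f_{\max}$, the bound \eqref{eq:main} improves \eqref{eq:hall} at every $\bar n$. We shall also see that the shift $1$ is optimal for $\delta_H$ but not for $\delta$. The least shift that is admissible for $\delta$ at all $\bar n$ lies in $[a_*,1)$; we do not determine whether it equals $a_*$.

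For a generator $J$ whose integer eigenvalues have both signs, such as an angular momentum, it is proved in \cite{BHZW} that $\delta>k_A/(2\langle|J|\rangle+1)$. The constant $k_C'$ appears there in the numerical and asymptotic analysis. It too is valid for all states.

\begin{theorem}\label{thm:J}
Let $L=1$ and replace $N_1$ by a self-adjoint operator $J$ with spectrum in $\Z$. If $\langle|J|\rangle:=\big||J|^{1/2}\psi_0\big|^2$ is finite, then
\[
\delta\ge\big(\E\,|1-e^{i\Theta}|^2\big)^{1/2}>\frac{k_C'}{2\langle|J|\rangle+\frac34}.
\]
The constant $k_C'$ is optimal, also as a bound for $\delta$.
\end{theorem}

Finally we allow prior information. If $\log p\in L^1$, let $w=\sum_{k\ge0}w_ke^{ik\phi}$ be the outer function with $|w|^2=p$, and put $\nu(p):=\sum k|w_k|^2$. For any density $p$, let $\delta_p(E)$ be the infimum of $\delta$ over protocols with $n(\phi)\le E$ for all $\phi$.

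\begin{theorem}\label{thm:prior}
If $\log p\in L^1$ and $\nu(p)<\infty$, then every protocol satisfies
\begin{equation}\label{eq:prior}
\min(\delta,\delta_H)>\frac{k_C}{\bar n+1+\nu(p)} .
\end{equation}
For every prior density $p$ we have $E\delta_p(E)\to k_C$ as $E\to\infty$. If $p$ has bounded variation, then $E\delta_p(E)=k_C+O(E^{-1}\log^2E)$.
\end{theorem}

Bounds with prior information and smaller constants were obtained by entropic and Ziv--Zakai methods in \cite{GM,HW,Nair,Tsang}. For bounded generators, G\'orecki, Demkowicz-Dobrza\'nski, Wiseman and Berry \cite{GDWB} showed that the sharp asymptotic constant is the same for all regular priors; see \cite{Gor} for the asymptotic regime under a mean energy constraint. The device of multiplying the state by a square root of the prior with controlled spectrum is from \cite{GDWB}.

Section~2 reduces all protocols to a problem in a Hardy space. Section~3 deals with the mean square error. Section~4 completes the proof of Theorem~\ref{thm:main} and proves Theorem~\ref{thm:J}. Priors are treated in Section~5, and $a_*$ is evaluated in the appendix.

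\section{The Hardy space reduction}
Let $\K$ be a separable Hilbert space with norm $|\cdot|$ and inner product linear in the second variable. We write $z=e^{i\theta}$, and $\|\cdot\|$ denotes the $L^2$ norm, taken with respect to $dm$ on $\T$. For $C=\sum_{n\ge0}c_nz^n$ in the Hardy space $H^2(\K)$, define
\begin{equation}\label{eq:QD}
Q(C):=\int_\T\theta^2|C|^2\dm,\qquad D(C):=\sum_{n\ge0}n|c_n|^2 .
\end{equation}
For $L=1$ and $w=1$, the next lemma is the reduction to canonical measurements in \cite{BHZW,HBZW}.

\begin{lemma}\label{lem:red}
Suppose that $p=|w|^2$ for a scalar function $w\in H^2$. For every protocol there are a space $\K$ and $C\in H^2(\K)$ such that $\Theta$ has law $|C|^2dm$ and
\[
D(C)=\bar n+D(w).
\]
Conversely, for every scalar $C\in H^2$ with $\|C\|=1$ there is a protocol with $n(\phi)\equiv D(C)$ whose error has law $|C|^2dm$ for every value of the phase.
\end{lemma}
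\begin{proof}
Let $F=\sum F_ne^{in\phi}$ be a vector-valued $H^2$ function, and let $\Pi_k$ be the spectral projections of $N_j$. The terms of
\[
e^{i\phi N_j}F=\sum_{k,n\ge0}\Pi_kF_n\,e^{i(n+k)\phi}
\]
are mutually orthogonal. Hence this function is in $H^2$, and
\[
D(e^{i\phi N_j}F)=\sum_{k,n\ge0}(n+k)|\Pi_kF_n|^2=D(F)+\int_\T|N_j^{1/2}F|^2\dm .
\]
Constant isometries preserve $H^2$ and $D$. Starting from $w\psi_0$, we find that $\Psi:=w\psi_L=\sum\Psi_ne^{in\phi}$ belongs to $H^2$ and satisfies $D(\Psi)=D(w)+\bar n$.

By Naimark's dilation theorem we may assume that the final measurement $M$ is projection valued, on a larger space $\K$. Then $Z=\int e^{it}M(dt)$ is unitary. Put $c_n=Z^n\Psi_n$, so that $D(C)=D(\Psi)$. For $j\ge0$,
\[
\E\,e^{-ij\Theta}=\int_\T e^{-ij\phi}\langle\Psi(\phi),Z^j\Psi(\phi)\rangle\dm
=\sum_{n\ge0}\langle c_n,c_{n+j}\rangle=\int_\T e^{-ij\theta}|C|^2\dm .
\]
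This identifies the law of $\Theta$.

For the converse, take the single-mode probe $\sum c_n|n\rangle$ and the canonical phase measurement. The estimate then has density $t\mapsto|C(e^{i(\phi-t)})|^2$.
\end{proof}

Our comparison problem is the following known inequality; see \cite{KRSW} for its role as an energy--time uncertainty relation.

\begin{lemma}\label{lem:airy}
If $u\in W^{1,2}(\R_+;\K)$ and $u(0)=0$, then
\begin{equation}\label{eq:airy}
\|u'\|\int_0^\infty x|u|^2\,dx\ge k_C\|u\|^3 .
\end{equation}
If $u\in W^{1,2}(\R;\K)$, then
\begin{equation}\label{eq:airy2}
2\|u'\|\int_\R|x||u|^2\,dx\ge k_C'\|u\|^3 .
\end{equation}
Both constants are attained. The positive multiple $f$ of $\Ai(x-\alpha)$ with norm one in $L^2(\R_+)$ satisfies
\begin{equation}\label{eq:virial}
\|f'\|^2=\frac\alpha3,\qquad\int_0^\infty xf^2\,dx=\frac{2\alpha}3 .
\end{equation}
\end{lemma}
\begin{proof}
The Dirichlet operator $-d^2/dx^2+x$ on $\R_+$ has ground state $f$ and lowest eigenvalue $\alpha$. Rescaling and summing over the coordinates of $u$, we get
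\[
t^{-2}\|u'\|^2+t\int_0^\infty x|u|^2\,dx\ge\alpha\|u\|^2,\qquad t>0 .
\]
Minimization in $t$ gives \eqref{eq:airy}. For $u=f$ equality holds at $t=1$, and differentiating there gives \eqref{eq:virial}. For \eqref{eq:airy2}, use $-d^2/dx^2+|x|$ on $\R$, which has ground state $\Ai(|x|-\alpha')$ and lowest eigenvalue $\alpha'$.
\end{proof}

\section{The mean square error}
We begin by separating the two channels (Section~3.1). A comparison of first moments then proves \eqref{eq:conj} with a remainder (Section~3.2). Next we rewrite $Q$ as a Jacobi chain (Section~3.3), and we derive matching bounds for the second term from it (Section~3.4).

\subsection{Two trigonometric channels}
For $C\in H^2(\K)$ write $zC=A+iB$, where
\begin{equation}\label{eq:AB}
A(\theta):=\sum_{n\ge0}c_n\cos(n+1)\theta,\qquad B(\theta):=\sum_{n\ge0}c_n\sin(n+1)\theta .
\end{equation}
Using the holomorphic extension of $C$ to the disc, put
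\[
R(C):=2\int_0^1|C(-r)|^2\,r\log\frac1r\,dr .
\]
Since $|C(-r)|^2\le\|C\|^2/(1-r^2)$, the form $R$ is bounded on $H^2(\K)$. By the identity theorem, $R(C)>0$ unless $C=0$.

\begin{lemma}\label{lem:channels}
For every $C\in H^2(\K)$,
\begin{equation}\label{eq:channels}
Q(C)=\frac2\pi\int_0^\pi\theta^2|B|^2\,d\theta+R(C).
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may assume that $C$ is a polynomial. As $A$ is even and $B$ is odd, the parallelogram law gives
\[
Q(C)=\frac1\pi\int_0^\pi\theta^2\big(|A|^2+|B|^2\big)\,d\theta .
\]
For integers $k\ge1$ we have
\[
\frac1\pi\int_0^\pi\theta^2\cos k\theta\,d\theta=\frac{2(-1)^k}{k^2}=2(-1)^k\int_0^1r^{k-1}\log\frac1r\,dr .
\]
The addition formula for the cosine therefore yields
\[
\frac1\pi\int_0^\pi\theta^2\big(|A|^2-|B|^2\big)\,d\theta=\sum_{l,n\ge0}\frac{2(-1)^{l+n}}{(l+n+2)^2}\langle c_l,c_n\rangle=R(C).
\]
Subtracting this from the formula for $Q(C)$ proves \eqref{eq:channels}.
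\end{proof}

\subsection{Passage to the half-line}
Define
\begin{equation}\label{eq:S}
(SC)(x):=\frac2\pi\int_0^\pi B(\theta)\sin x\theta\,d\theta,\qquad x\ge0 .
\end{equation}
This smooth function vanishes at $0$ and takes the value $c_n$ at $n+1$.

\begin{lemma}\label{lem:S}
For $C\in H^2(\K)$, the function $u=SC$ satisfies
\begin{equation}\label{eq:S1}
\|u\|=\|C\|,\qquad\|u'\|^2=Q(C)-R(C),
\end{equation}
and
\begin{equation}\label{eq:S2}
\int_0^\infty x|u|^2\,dx\le\sum_{n\ge0}(n+1)|c_n|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Plancherel's theorem for the sine and cosine transforms gives
\[
\|u\|^2=\frac2\pi\int_0^\pi|B|^2\,d\theta=\sum_{n\ge0}|c_n|^2,\qquad\|u'\|^2=\frac2\pi\int_0^\pi\theta^2|B|^2\,d\theta .
\]
Together with Lemma~\ref{lem:channels}, this is \eqref{eq:S1}.

By Fatou's lemma it suffices to prove \eqref{eq:S2} for polynomials. Since $B(0)=B(\pi)=0$, integration by parts gives $xu(x)=\frac2\pi\int_0^\pi B'(\theta)\cos x\theta\,d\theta$. Hence $S$ also preserves the second moment:
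\begin{equation}\label{eq:S3}
\int_0^\infty x^2|u|^2\,dx=\frac2\pi\int_0^\pi|B'|^2\,d\theta=\sum_{n\ge0}(n+1)^2|c_n|^2 .
\end{equation}
We interpolate between the moments of order zero and two, as in the usual proof of the L\"owner--Heinz inequality. Fix $t>0$ and write $u=u_1+u_2$, where $u_1$ and $u_2$ are the images under $S$ of the polynomials with coefficients
\[
\frac{(n+1)^2}{(n+1)^2+t^2}\,c_n\qquad\mbox{and}\qquad\frac{t^2}{(n+1)^2+t^2}\,c_n .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{x^2}{x^2+t^2}|u(x)|^2\le|u_1(x)|^2+\frac{x^2}{t^2}|u_2(x)|^2 .
\]
Integrate in $x$, applying \eqref{eq:S1} to $u_1$ and \eqref{eq:S3} to $u_2$. The result is
\[
\int_0^\infty\frac{x^2}{x^2+t^2}|u|^2\,dx\le\sum_{n\ge0}\frac{(n+1)^2}{(n+1)^2+t^2}|c_n|^2 .
\]
As $\int_0^\infty x^2(x^2+t^2)^{-1}dt=\pi x/2$, integration in $t$ gives \eqref{eq:S2}.
\end{proof}

\begin{theorem}\label{thm:rem}
If $C\in H^2(\K)$, $\|C\|=1$ and $D(C)<\infty$, then
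\begin{equation}\label{eq:rem}
Q(C)\ge\frac{k_C^2}{(D(C)+1)^2}+R(C).
\end{equation}
In particular \eqref{eq:conj} holds for every protocol.
\end{theorem}
\begin{proof}
Apply \eqref{eq:airy} to $u=SC$ and use Lemma~\ref{lem:S}. For the last assertion, Lemma~\ref{lem:red} with $w=1$ provides $C$ with $\delta^2=Q(C)$ and $\bar n=D(C)$, and $R(C)>0$.
\end{proof}

\begin{remark}
For the canonical phase measurement, Hall \cite{Hall} also conjectured that $(\bar n+\frac12)\delta\ge\pi/(2\sqrt3)\approx0.9069$, the value in the vacuum. This variant is false. For $C=(5+z)/\sqrt{26}$ we have $\bar n=\frac1{26}$ and $\delta^2=\frac{\pi^2}3-\frac{10}{13}$, so that $(\bar n+\frac12)\delta<0.855$.
\end{remark}

\subsection{The Jacobi chain}
For $X=\sum x_nz^n\in H^2(\K)$, the free chain energy is
\[
\|(1-z)X\|^2=|x_0|^2+\sum_{n\ge0}|x_{n+1}-x_n|^2 .
\]
It can be compared with the Airy problem by linear interpolation.

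\begin{lemma}\label{lem:chain}
Let $X\in H^2(\K)$ with $D(X)<\infty$, and put $Y=(1-z)X$. Then
\begin{equation}\label{eq:chain}
\|Y\|\Big(D(X)-\frac16D(Y)+\|X\|^2\Big)\ge k_C\Big(\|X\|^2-\frac16\|Y\|^2\Big)^{3/2}.
\end{equation}
\end{lemma}
\begin{proof}
If $u$ is affine on $[n,n+1]$, with $u(n)=a$ and $u(n+1)=b$, then
\begin{equation}\label{eq:cell}
\int_n^{n+1}|u|^2\,dx=\frac{|a|^2+|b|^2}2-\frac{|b-a|^2}6,\qquad
\int_n^{n+1}\Big(x-n-\frac12\Big)|u|^2\,dx=\frac{|b|^2-|a|^2}{12}.
\end{equation}
If $u$ is affine on each such interval and $\sum n|u(n)|^2<\infty$, summation gives
\begin{equation}\label{eq:moment}
\int_0^\infty x|u|^2\,dx=\sum_{n\ge1}n|u(n)|^2+\frac16|u(0)|^2-\frac16\sum_{n\ge0}\Big(n+\frac12\Big)|u(n+1)-u(n)|^2 .
\end{equation}
Take $u(0)=0$ and $u(n+1)=x_n$. Then $u(n+1)-u(n)$ is the $n$th coefficient of $Y$. Thus $\|u'\|=\|Y\|$, $\|u\|^2=\|X\|^2-\frac16\|Y\|^2$, and
\[
\int_0^\infty x|u|^2\,dx\le D(X)+\|X\|^2-\frac16D(Y).
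\]
Now apply \eqref{eq:airy}.
\end{proof}

We bring $Q$ into chain form by Szeg\H o factorization. The resulting boundary correction is of the type found by Widom \cite{Widom} for the extreme eigenvalues of Toeplitz matrices. For a different change of coefficients that turns an uncertainty inequality into a nearest-neighbor chain, see Huang and Ye \cite{HY}.

Let $\A$ be the algebra of scalar functions in $H^\infty$ that have real Taylor coefficients and whose boundary values lie in $W^{1,8}(\T)$ and are smooth for $|\theta|<\pi$. Suppose that $\omega$ is positive, even and smooth on the closed interval $[-\pi,\pi]$. Then $\ell=\log\omega$ is Lipschitz on $\T$. Its conjugate function $\tilde\ell$ lies in $W^{1,8}(\T)$ by the theorem of M.~Riesz, and it is smooth on every open arc on which $\ell$ is smooth. So the outer function $\exp\frac12(\ell+i\tilde\ell)$, which has squared modulus $\omega$, is an invertible element of $\A$.

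We apply this twice. From $|1-z|^{-2}=\sum_{k\in\Z}(\theta+2\pi k)^{-2}$ we see that
\[
\rho(\theta):=\frac16+\frac1{\theta^2}-\frac1{|1-z|^2}=\frac16-\sum_{k\ne0}\frac1{(\theta+2\pi k)^2}
\]
is smooth, even and concave on $[-\pi,\pi]$. Hence $\rho\ge\rho(\pi)=\pi^{-2}-\frac1{12}>0$. Let $g,h\in\A$ be the outer functions with
\[
|g|^2=\frac{\theta^2}{|1-z|^2},\qquad|h|^2=\rho,
\]
and put $q=(1-z)g$. Then
\begin{equation}\label{eq:partition}
|q|^2=\theta^2,\qquad|g|^2-\frac16|q|^2+|hq|^2=1,\qquad1\le|g|^2\le1+\frac{\theta^2}6 .
\end{equation}
In particular, the substitution $X=gC$ gives the exact chain representation
\begin{equation}\label{eq:Qchain}
Q(C)=|x_0|^2+\sum_{n\ge0}|x_{n+1}-x_n|^2 .
\end{equation}

It remains to see how this substitution changes $D$. Put $\partial=-i\,d/d\theta$, and $\tau_b:=\re(\bar b\,\partial b)$ for $b\in\A$. If $F\in H^2(\K)\cap W^{1,2}$, then $D(F)=\int\re\langle F,\partial F\rangle\dm$, and the product rule gives
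\begin{equation}\label{eq:product}
D(bF)=\int_\T|b|^2\re\langle F,\partial F\rangle\dm+\int_\T\tau_b|F|^2\dm .
\end{equation}
We regard $\tau_b$ as a function of $\theta$. In the rest of this section, $K$ denotes constants that depend only on the fixed elements of $\A$ involved.

\begin{lemma}\label{lem:tau}
For $b\in\A$ and $F\in H^2(\K)$ with $D(F)<\infty$,
\begin{equation}\label{eq:local}
\Big|\int_\T\tau_b|F|^2\dm-\tau_b(0)\|F\|^2\Big|\le KQ(F)+KQ(F)^{3/4}\big(\|F\|^2+D(F)\big)^{1/4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:tau0}
\tau_g(0)=a_*-1,\qquad\tau_{1/g}(0)=1-a_*,\qquad\tau_q(0)=\tau_{hq}(0)=0 .
\end{equation}
\end{lemma}
\begin{proof}
The function $\tau_b$ belongs to $L^8$ and is smooth for $|\theta|<\pi$. It is even because $b$ has real coefficients. Thus $|\tau_b-\tau_b(0)|\le K\theta^2$ for $|\theta|\le1$, which gives the first term in \eqref{eq:local}. By H\"older's inequality,
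\[
\int_{|\theta|>1}|\tau_b-\tau_b(0)|\,|F|^{3/2}|F|^{1/2}\dm\le\|\tau_b-\tau_b(0)\|_{L^8}\,Q(F)^{3/4}\,\|F\|_{L^4}^{1/2}.
\]
The Sobolev inequality $\|F\|_{L^4}^2\le K(\|F\|^2+D(F))$ now proves \eqref{eq:local}. It extends from scalar to $\K$-valued functions by Minkowski's inequality.

Let $\ell=\log|g|^2$, so that $\ell(t)=O(t^2)$ and $\tau_g=\frac12|g|^2\tilde\ell\,'$. The formula for the conjugate function and an integration by parts give
\[
\tau_g(0)=-\frac12\int_\T\ell'(t)\cot\frac t2\dm=-\int_\T\frac{\ell(t)}{4\sin^2(t/2)}\dm
=-\frac1\pi\int_0^{\pi/2}\frac{\log(x/\sin x)}{\sin^2x}\,dx .
\]
The other values follow from $\tau_{1/g}=-|g|^{-4}\tau_g$ and the vanishing of $q$ at $\theta=0$.
\end{proof}

\subsection{The second term}
The next two propositions, together with Lemma~\ref{lem:red}, prove \eqref{eq:second}.

\begin{proposition}\label{prop:lower}
If $E\ge3$, $C\in H^2(\K)$, $\|C\|=1$ and $D(C)\le E$, then
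\[
k_C\,Q(C)^{-1/2}\le E+a_*+KE^{-1}.
\]
\end{proposition}
\begin{proof}
Normalized Taylor polynomials of $C$ converge to $C$ and still satisfy $D\le E$, so we may assume that $C$ is a polynomial. Put $d=Q(C)^{1/2}$. We may also assume $d\le2/E$, since otherwise $k_C/d<E$.

Let $X=gC$ and $Y=qC$. By \eqref{eq:partition}, $\|Y\|=d$ and $1\le\|X\|^2\le1+d^2/6$. Apply \eqref{eq:product} with $b=g$, $q$ and $hq$. The middle identity in \eqref{eq:partition} gives
\[
D(X)-\frac16D(Y)+D(hY)=D(C)+\int_\T\Big(\tau_g-\frac16\tau_q+\tau_{hq}\Big)|C|^2\dm .
\]
By Lemma~\ref{lem:tau}, the last integral is $a_*-1+O(E^{-5/4})$. Since $D(hY)\ge0$, Lemma~\ref{lem:chain} yields
\[
d\,\big(E+a_*+KE^{-5/4}\big)\ge k_C\Big(1-\frac{d^2}6\Big)^{3/2}.
\]
The claim follows because $d^2\le4E^{-2}$.
\end{proof}

\begin{proposition}\label{prop:upper}
For all large $E$ there is a scalar $C\in H^2$ with $\|C\|=1$, $D(C)\le E$ and
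\[
k_C\,Q(C)^{-1/2}\ge E+a_*-KE^{-1}.
\]
\end{proposition}
\begin{proof}
With $f$ as in Lemma~\ref{lem:airy} and $\eps>0$ small, put
\[
f_\eps(x)=\eps^{1/2}f(\eps x),\qquad X_\eps=\sum_{n\ge0}f_\eps(n+1)z^n,\qquad C_\eps=X_\eps/g .
\]
The functions $f^2$ and $xf^2$ vanish at $0$ and have integrable second derivatives. The trapezoidal rule and \eqref{eq:virial} therefore give
\begin{equation}\label{eq:trial1}
\|X_\eps\|^2=1+O(\eps^2),\qquad D(X_\eps)=\frac{2\alpha}{3\eps}-1+O(\eps).
\end{equation}
The Cauchy--Schwarz inequality on each interval $[n,n+1]$ gives
\begin{equation}\label{eq:trial2}
\|(1-z)X_\eps\|^2\le\|f_\eps'\|^2=\frac{\alpha\eps^2}3,\qquad
\|(1-z)\partial X_\eps\|\le\big\|\big((x-1)f_\eps\big)'\big\|=O(1).
\end{equation}
Hence $Q(C_\eps)\le\alpha\eps^2/3$ by \eqref{eq:Qchain}, and $Q(X_\eps)=O(\eps^2)$ because $g$ is bounded.

We have $0\le1-|g|^{-2}\le K|1-z|^2$. It follows that $\|C_\eps\|^2=1+O(\eps^2)$, and that
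\[
\Big|\int_\T|g|^{-2}\re\big(\overline{X_\eps}\,\partial X_\eps\big)\dm-D(X_\eps)\Big|\le K\|(1-z)X_\eps\|\,\|(1-z)\partial X_\eps\|=O(\eps).
\]
By Lemma~\ref{lem:tau}, $\int\tau_{1/g}|X_\eps|^2\dm=1-a_*+O(\eps^{5/4})$. So \eqref{eq:product} gives $D(C_\eps)=\frac{2\alpha}{3\eps}-a_*+O(\eps)$. Consequently there is a constant $K_0$ such that $C=C_\eps/\|C_\eps\|$ satisfies
\[
D(C)\le\frac{2\alpha}{3\eps}-a_*+K_0\eps,\qquad k_C\,Q(C)^{-1/2}\ge\frac{2\alpha}{3\eps}-K_0\eps .
\]
Choose $\eps\sim2\alpha/(3E)$ so that the first upper bound equals $E$.
\end{proof}

In particular $k_C$ is optimal in \eqref{eq:conj}. The shift, however, can be lowered.

\begin{corollary}\label{cor:shift}
There is $a<1$ such that $\delta\ge k_C/(\bar n+a)$ for every protocol. No positive $a<a_*$ has this property.
\end{corollary}
\begin{proof}
The second statement follows from \eqref{eq:second}. The same formula gives $E_0>0$ such that $k_C/\delta\le\bar n+0.9$ whenever $\bar n\ge E_0$.

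The scalar functions with $\|C\|=1$ and $D(C)\le2E_0$ form a compact subset of $H^2$. On this set $R\ge2r_0$ for some $r_0>0$. Let now $C\in H^2(\K)$, $\|C\|=1$ and $D(C)\le E_0$. The coordinates $C_i$ with $D(C_i)\le2E_0\|C_i\|^2$ carry at least half of the squared norm, so $R(C)\ge r_0$. For $\bar n\le E_0$, \eqref{eq:rem} and $\delta\le\pi$ then give
\[
\frac{k_C}\delta\le(\bar n+1)\sqrt{1-r_0/\pi^2}\le\bar n+\sqrt{1-r_0/\pi^2}.\qedhere
\]
\end{proof}

\section{The Holevo variance and angular momentum}
The errors considered in this section are already chain energies, so no factorization is needed.

\begin{proposition}\label{prop:holevo}
Let $C\in H^2(\K)$, $\|C\|=1$, $D(C)<\infty$, and put $\sigma=\|(1-z)C\|$. Then
\begin{equation}\label{eq:sigma}
\sigma^2(D(C)+1)^2\ge k_C^2\Big(1-\frac{\sigma^2}2\Big).
\end{equation}
If $\Theta$ has law $|C|^2dm$, then $\delta_H>k_C/(D(C)+1)$.
\end{proposition}
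\begin{proof}
Lemma~\ref{lem:chain} with $X=C$ and the inequality $(1-\sigma^2/6)^3\ge1-\sigma^2/2$ give \eqref{eq:sigma}.

A rotation of the variable changes neither $D(C)$ nor $\delta_H$, so we may assume that $\mu:=\E\,e^{i\Theta}\in[0,1)$. If $\mu=0$, then $\delta_H=\infty$. Otherwise we use $\sigma^2=2-2\mu$ and \eqref{eq:sigma} to get
\[
\delta_H^2=\frac{1+\mu}{2\mu}\cdot\frac{\sigma^2}\mu>\frac{\sigma^2}\mu\ge\frac{k_C^2}{(D(C)+1)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $\delta$ were proved in Section~3. The bound for $\delta_H$ follows from Lemma~\ref{lem:red} and Proposition~\ref{prop:holevo}. For its sharpness take $C=X_\eps/\|X_\eps\|$. Here $\delta_H=\sigma(1+O(\sigma^2))$, so \eqref{eq:trial1} and \eqref{eq:trial2} give
\[
\frac{k_C}{\delta_H}\ge\frac{2\alpha}{3\eps}-O(\eps)\ge\bar n+1-O(1/\bar n).
\]
Thus both the constant and the shift are optimal for $\delta_H$.
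\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
Apply the dilation argument of Lemma~\ref{lem:red} to $\Psi=V_1e^{i\phi J}\psi_0$. It shows that $\Theta$ has law $|C|^2dm$, where $C=\sum_{n\in\Z}c_nz^n$ and $\sum|n||c_n|^2=\langle|J|\rangle$. Put
\[
\sigma^2:=\E\,|1-e^{i\Theta}|^2=\sum_{n\in\Z}|c_{n+1}-c_n|^2 .
\]
Then $0<\sigma\le\min(\delta,2)$. Let $u$ be the piecewise affine function on $\R$ with $u(n)=c_n$. Applying \eqref{eq:cell} and \eqref{eq:moment} on both half-lines, and using $|c_0|\le1$, we obtain
\[
\|u'\|=\sigma,\qquad\|u\|^2=1-\frac{\sigma^2}6,\qquad\int_\R|x||u|^2\,dx\le\langle|J|\rangle+\frac13-\frac{\sigma^2}{12}.
\]
As $(1-\sigma^2/6)^{3/2}\ge1-\sigma^2/4$, inequality \eqref{eq:airy2} gives
\[
\frac{k_C'}\sigma\le2\langle|J|\rangle+\frac23+\frac{k_C'\sigma}4-\frac{\sigma^2}6\le2\langle|J|\rangle+\frac23+\frac{3(k_C')^2}{32}<2\langle|J|\rangle+\frac34 .
\]

For sharpness, let $v$ be a scalar function on $\R$ of norm one whose Fourier transform is smooth and compactly supported. Use the probe $c_n=\eps^{1/2}v(\eps n)$, $n\in\Z$, with the canonical measurement. For small $\eps$, Poisson summation gives $\sum|c_n|^2=1$ and $\delta=\eps\|v'\|$. Also $\eps\langle|J|\rangle\to\int|x||v|^2dx$ as $\eps\to0$. Multiples of such functions $v$ are dense in the form domain of $-d^2/dx^2+|x|$, and \eqref{eq:airy2} is sharp. Hence $k_C'$ cannot be increased.
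\end{proof}

\section{Prior information}
\begin{proof}[Proof of Theorem~\ref{thm:prior}]
Take for $w$ in Lemma~\ref{lem:red} the outer function of $p$. Then $D(C)=\bar n+\nu(p)$, and \eqref{eq:prior} follows from Theorem~\ref{thm:rem} and Proposition~\ref{prop:holevo}.

Now let $p$ be any density. For the protocols given by Proposition~\ref{prop:upper} and Lemma~\ref{lem:red}, neither the error law nor $n(\phi)$ depends on the phase. Hence
\begin{equation}\label{eq:pupper}
\delta_p(E)\le k_C/E\qquad\mbox{for large }E.
\end{equation}
For the lower bounds we use the Poisson means $p_r=P_r*p$, $0<r<1$. They are smooth and positive, so $\nu(p_r)<\infty$, and they converge to $p$ in $L^1$ as $r\to1$.

Fix a protocol with $n(\phi)\le E$, and let $C$ be the function that Lemma~\ref{lem:red} assigns to it for the prior $p_r$. For an integer $j\ge1$, group the coefficients of $C$ into blocks:
\[
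\widetilde C:=\sum_{k\ge0}(c_{kj},c_{kj+1},\dots,c_{kj+j-1})z^k\in H^2(\K^j).
\]
Then $\|\widetilde C\|=1$, $\|(1-z)\widetilde C\|=\|(1-z^j)C\|$ and $D(\widetilde C)\le(E+\nu(p_r))/j$. We apply \eqref{eq:sigma} to $\widetilde C$ and use $k_C^2<2$. Since $|1-e^{ij\theta}|^2\le\min(j^2\theta^2,4)$, the error $\delta$ for the original prior $p$ satisfies
\[
j^2\delta^2\ge\|(1-z^j)C\|^2-4\|p-p_r\|_{L^1}\ge\frac{k_C^2}{\big(j^{-1}(E+\nu(p_r))+1\big)^2+1}-4\|p-p_r\|_{L^1}.
\]
Take $j=\lceil\gamma E\rceil$ with $\gamma>0$. Letting first $E\to\infty$ and then $r\to1$, we find
\[
\liminf_{E\to\infty}E^2\delta_p(E)^2\ge\frac{k_C^2}{(1+\gamma)^2+\gamma^2}.
\]
As $\gamma$ is arbitrary, this and \eqref{eq:pupper} show that $E\delta_p(E)\to k_C$.

Suppose finally that $p$ has bounded variation, and let constants depend on $p$. For large $E$, choose $r$ so that $\eta:=(1-r)/(1+r)=E^{-3}$. The Poisson kernel and its conjugate are
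\[
P_r(t)=\frac\eta{\eta^2\cos^2(t/2)+\sin^2(t/2)},\qquad\widetilde P_r(t)=\frac{2r\sin t}{1-2r\cos t+r^2}.
\]
Thus $\eta\le P_r\le\eta^{-1}$, $\int|t|P_r\dm\le K\eta\log\frac1\eta$ and $\|\widetilde P_r\|_{L^1}=\frac2\pi\log\frac1\eta$. Since the derivative of $p$ is a finite measure, it follows that
\[
|\log p_r|\le\log\frac1\eta,\qquad\|p-p_r\|_{L^1}\le K\eta\log\frac1\eta,\qquad\|(\tilde p_r)'\|_{L^1}\le K\log\frac1\eta .
\]
The outer function of $p_r$ is $w=\exp\frac12(\ell+i\tilde\ell)$ with $\ell=\log p_r$. The operator $\ell\mapsto\tilde\ell\,'$ is symmetric, so
\[
\nu(p_r)=\int_\T\re(\bar w\,\partial w)\dm=\frac12\int_\T p_r\,\tilde\ell\,'\dm=\frac12\int_\T\ell\,(\tilde p_r)'\dm\le K\log^2E .
\]
Apply \eqref{eq:prior} to $p_r$. As $\Theta^2\le\pi^2$, we obtain
\[
\delta_p(E)^2\ge\frac{k_C^2}{(E+1+\nu(p_r))^2}-\pi^2\|p-p_r\|_{L^1}\ge\frac{k_C^2}{E^2}\Big(1-\frac{K\log^2E}E\Big).
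\]
Together with \eqref{eq:pupper}, this gives the stated rate.
\end{proof}

\begin{remark}
For the von Mises prior $p\propto e^{\kappa\cos\phi}$, $\kappa\ge0$, the outer function is a multiple of $\exp(\kappa e^{i\phi}/2)$. Hence $\nu(p)=\frac\kappa2\int p\cos\phi\dm\le\frac\kappa2$, and every protocol satisfies $\delta>k_C/(\bar n+1+\kappa/2)$.
\end{remark}

\appendix
\section{Evaluation of the shift}
Integration by parts gives
\[
\int_0^{\pi/2}\frac{\log(x/\sin x)}{\sin^2x}\,dx
=\int_0^{\pi/2}\Big(\frac{\cot x}x-\frac1{x^2}\Big)dx+\int_0^{\pi/2}\Big(\frac1{x^2}-\frac1{\sin^2x}\Big)dx+\frac\pi2 .
\]
The second integral on the right equals $-2/\pi$. In the first we insert $x\cot x=1-2\sum_{j\ge1}\zeta(2j)(x/\pi)^{2j}$. This yields
\[
a_*=\frac12+\frac2{\pi^2}+\frac4{\pi^2}\sum_{j\ge1}\frac{\zeta(2j)}{(2j-1)4^j}.
\]
The first six terms of the series add up to $0.437652\ldots$, and the remaining ones to less than $7\cdot10^{-6}$. Hence $a_*=0.88002$ to five decimal places.

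\end{document}
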